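\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\expn}[1]{\mathbb{E}\left[#1\right]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Superfrustration in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $d\ge 3$, we prove that the numbers of even and odd independent sets in a random $d$-regular graph on $n$ vertices differ by an amount of order $\kappa_d^n$, where $\kappa_d>1$ is an explicit algebraic number. Hence the independence complex has exponentially large homology. This establishes, for almost all regular graphs, the ``superfrustration'' which Fendley and Schoutens predicted to be generic. More generally, we find the asymptotics of the independence polynomial at every point of the closed unit disc except Shearer's point, and show that away from this point all its roots in the disc are real.
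\end{abstract}

\section{Introduction}

We write $G_{n,d}$ for a uniformly random $d$-regular graph on $n$ vertices, where $d\ge3$ is fixed and $dn$ is even. Our subject is the \emph{independence polynomial} $Z_G(z)=\sum_I z^{|I|}$, where $I$ runs over the independent sets of $G$, at negative and complex values of~$z$.

The value $z=-1$ has a topological meaning. The independent sets of $G$ form a simplicial complex, the \emph{independence complex}, whose reduced Euler characteristic is $-Z_G(-1)$. If $b(G)$ denotes the sum of its reduced rational Betti numbers, then
\begin{equation}\label{eq:betti}
|Z_G(-1)|\le b(G)\le Z_G(1).
\end{equation}
In 2003, Fendley, Schoutens and de Boer~\cite{FSB} introduced a supersymmetric model of hard-core fermions which can be defined on any graph~$G$. Its space of zero-energy states has dimension $b(G)$, and its \emph{Witten index} is $Z_G(-1)$. For a cycle, $b(G)\le 2$. In contrast, Fendley and Schoutens~\cite{FS} argued that on generic two-dimensional lattices $b(G)$ is exponential in the number of vertices, a phenomenon known as \emph{superfrustration}. Computations of van Eerten~\cite{vE} suggest that for most lattices even the Witten index grows exponentially; see also the review by Huijse and Schoutens~\cite{HS}.

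Superfrustration has been proved for particular lattices, for instance the martini lattice~\cite{FS} and, by Adamaszek~\cite{Ad}, the kagome lattice and some modified triangular lattices. These proofs construct homology classes from the local geometry of the lattice. There are also exceptions. Jonsson~\cite{Jo} showed that $Z_G(-1)=1$ for every square torus with coprime side lengths, so the cancellation in the Witten index can be almost perfect. It is natural to ask which behaviour is typical. To our knowledge, this was open for regular graphs of any given degree $d\ge3$.

A second line of research concerns the roots of $Z_G$, the \emph{Lee--Yang zeros} of the hard-core model. By a theorem of Shearer~\cite{Sh} (see also~\cite{SS}), a graph of maximum degree $d$ has no root of modulus less than
$$\lambda_*=(d-1)^{d-1}/d^d,$$
and roots of trees accumulate at $-\lambda_*$. Note that $\lambda_*\le 4/27$, so $-1$ lies far outside this disc. For random regular graphs, Chen, Wang and Zhang~\cite{CWZ} recently proved that with high probability (\textbf{whp}) a thin neighbourhood of the positive real axis contains no roots, up to the replica symmetry breaking threshold. This does not address the negative axis, or say where the roots are.

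\subsection{The Witten index}

Our main result gives the exact order of the Witten index in every degree.

\begin{theorem}\label{thm:index}
Let $d\ge 3$, let $w$ be the unique root of $w^d-w+1$ with $0<\arg w<\pi/d$, and put $\kappa_d=|w|^{-d/2}|2-w|^{1-d/2}$. Then $\kappa_d>1$, and for any function $g(n)\to\infty$, \textbf{whp}
$$\kappa_d^n/g(n)\le |Z_{G_{n,d}}(-1)|\le g(n)\kappa_d^n .$$
\end{theorem}

By~\eqref{eq:betti}, almost every $d$-regular graph is superfrustrated. For large $d$, the two sides of~\eqref{eq:betti} are close on the exponential scale, and we obtain the ground state entropy asymptotically.

\begin{cor}\label{cor:betti}
For every $\eps>0$ and $d\ge d_0(\eps)$, \textbf{whp} $G=G_{n,d}$ satisfies $b(G)\ge e^{-(\pi^2/2+\eps)n/d}Z_G(1)$ and $\log b(G)=(\frac12\pm\eps)\frac nd\log^2d$.
\end{cor}

\subsection{The independence polynomial in the unit disc}

We derive Theorem~\ref{thm:index} from an asymptotic formula which is valid throughout
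$$B=\{z\in\bC: |z|\le 1,\ z\ne-\lambda_*\}.$$
Put $m=d-1$. The fixed point equation of the hard-core model on the $d$-regular tree can be written as $\nu=z(1-\nu)^d$. It has a solution $\nu(z)$ which vanishes at $0$ and is holomorphic off the \emph{slit} $(-\infty,-\lambda_*]$. Let $V(z)=\{\nu(z)\}$ if $z$ is not on the slit, and for $z<-\lambda_*$ let $V(z)$ consist of the two (complex conjugate) boundary values. Define
$$\Phi(\nu)=\log(1+\nu)-\frac d2\log(1-\nu^2),\qquad F(\nu)=e^{\Phi(\nu)}.$$
Thus $\Phi$ is the Bethe free energy. We write $\kappa(z)$ for the common value of $|F|$ on $V(z)$. Finally, for a graph with $C_j$ cycles of length $j$, let
\begin{equation}\label{eq:YL}
Y_L(\nu)=(1+m\nu)^{-1/2}\prod_{j=1}^L\left(1+(-\nu)^j\right)^{C_j}\exp\left(-\frac{(-m\nu)^j}{2j}\right).
\end{equation}

\begin{theorem}\label{thm:formula}
For all $d\ge3$, $z\in B$ and $\eps>0$,
$$\lim_{L\to\infty}\limsup_{n\to\infty}\ \mathbb{P}\bigg[\Big|Z_{G_{n,d}}(z)-\sum_{\nu\in V(z)}F(\nu)^nY_L(\nu)\Big|>\eps\kappa(z)^n\bigg]=0.$$
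\end{theorem}

In particular, the Witten index is asymptotically a sum of two conjugate exponentials. The same shape has been observed numerically for the triangular lattice (see~\cite{HS}). A locally uniform version of the formula allows us to locate the roots.

\begin{theorem}\label{thm:roots}
Let $d\ge 3$, $\eps>0$ and $g(n)\to\infty$.
\begin{enumerate}
\item[(i)] \textbf{Whp}, every root $z$ of $Z_{G_{n,d}}$ with $|z|\le1$ and $|z+\lambda_*|\ge\eps$ is real and lies in $[-1,-\lambda_*)$.
\item[(ii)] Let $\lambda_*<\lambda\le1$, and take $\nu\in V(-\lambda)$ with $\Im\nu>0$. \textbf{Whp}, the number of roots of modulus at most $\lambda$, counted with multiplicity, is $\frac n\pi\Im\Phi(\nu)\pm g(n)$.
\end{enumerate}
\end{theorem}

For example, a random cubic graph has about $0.273n$ roots in the unit disc.

Let us outline the proof, which uses the second moment method. The difficulty is cancellation: $\expn{|Z(-1)|^2}$ is exponentially smaller than the contribution of a single overlap pattern of two independent sets, so one cannot just maximise over patterns. Instead, we write the second moment as a Gaussian integral. This device is familiar in physics~\cite{BCP}, where it has been used to locate zeros of averaged partition functions~\cite{DJJS}. A singular value decomposition leaves an integral over three angles $\theta,\alpha,\alpha'$, where $\theta$ measures the correlation between the two copies. For each $\theta$, we may move $\alpha$ and $\alpha'$ to any horizontal line in~$\bC$, and we need a line on which the integrand is small whenever $\theta\ne0$.

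We find these lines by a minimax argument. If for some $\theta$ there were no suitable line, then the integrand would have an additional critical point of a special kind. As for positive weights (see~\cite{GSV}), critical points correspond to fixed points of a tree recursion, and an elementary inequality shows that the fixed point in question can only exist if $|z|>1$. The inequality is proved in Section~\ref{sec:fixed}, and the second moment is computed in Section~\ref{sec:second}.

In Section~\ref{sec:cycles} we show that short cycles account for all the variance. This is the small subgraph conditioning method of Robinson and Wormald~\cite{RW}, in the $L^2$ form due to Janson~\cite{Ja}. It was extended to complex parameters in~\cite{AH,BHLLR,CWZ}. The compactness argument for random holomorphic functions which we use in Section~\ref{sec:roots} also appears in~\cite{AH,CWZ}, and earlier for random matrices in~\cite{BCG}. On the slit, we have to separate two oscillating terms of the same size before it can be applied.

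\subsection{Notation}

An event holds \textbf{whp} if its probability tends to $1$ as $n\to\infty$. Implicit constants may depend on $d$ and $z$, and $o_d(1)$ refers to the limit $d\to\infty$. Logarithms, square roots and $\artanh$ take their principal values. We always write $m=d-1$ and $\zeta(\nu)=\nu/(1-\nu)^d$. Moreover, $(n)_k$ is the falling factorial and $n!!$ the double factorial.

\section{The fixed point}\label{sec:fixed}

This section collects the facts we need about the equation $\zeta(\nu)=z$. The relevant solutions lie in the compact set
$$D=\left\{1-\rho e^{i\omega}:\ |\omega|\le\frac\pi d,\ 0\le\rho\le\frac{\sin d\omega}{\sin m\omega}\right\},$$
where the quotient is read as $d/m$ for $\omega=0$. The following inequality is the reason why our results hold in the unit disc.

\begin{lemma}\label{lem:key}
If $\nu\in D$ and $q\ge1$ satisfy $|\nu|^2(1+q+\dots+q^{m-1})=1$, then $q^m|\zeta(\nu)|>1$.
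\end{lemma}

Before proving it, we describe how $\zeta$ acts on $D$. If $\Im\nu<0$, we write $\nu=re^{-i\chi}=1-\rho e^{i\omega}$, where $\chi$ and $\omega$ are the angles at $0$ and $1$ in the triangle with vertices $0,1,\nu$. By the sine rule,
\begin{equation}\label{eq:sine}
r=\frac{\sin\omega}{\sin(\chi+\omega)},\qquad \rho=\frac{\sin\chi}{\sin(\chi+\omega)}.
\end{equation}
For fixed $\omega$, the value of $\rho$ increases with $\chi$. Hence
\begin{equation}\label{eq:inD}
\nu\in D\iff\chi+d\omega\le\pi,
\end{equation}
with equality exactly on the boundary. Since $\sin x/x$ decreases on $[0,\pi]$, we have $|1-\nu|\le d/m$ on~$D$. Thus $\Re(1+m\nu)>0$ for all $\nu\in D\setminus\{-1/m\}$. Differentiation gives, for $z=\zeta(\nu)$,
\begin{equation}\label{eq:derivs}
\frac{\mathrm{d}\log z}{\mathrm{d}\nu}=\frac{1+m\nu}{\nu(1-\nu)},\qquad \frac{\mathrm{d}\Phi}{\mathrm{d}\log z}=\frac{\nu}{1+\nu}.
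\end{equation}

\begin{prop}\label{prop:map}
The map $\zeta$ is a homeomorphism from $\{\nu\in D\setminus\{1\}:\Im\nu\le0\}$ onto the closed lower half-plane, under which $\partial D$ corresponds to the slit.
\end{prop}

\begin{proof}
On $[-1/m,1)$, the function $\zeta$ increases from $-\lambda_*$ to $\infty$. Now fix $\beta\in(0,\pi]$. The curve $\chi+d\omega=\beta$, parametrised by $\omega\in(0,\beta/d)$, is mapped into the ray of argument $-\beta$. As $\zeta'\ne0$ on this curve, $|\zeta|=\sin\omega\,\sin^m(\chi+\omega)/\sin^d\chi$ is strictly monotone along it. It tends to $\infty$ as $\omega\to\beta/d$. As $\omega\to0$, it tends to $0$ if $\beta<\pi$ and to $\lambda_*$ if $\beta=\pi$. So the map is a bijection. Its inverse is continuous by compactness, if we put $\zeta(1)=\infty$.
\end{proof}

Together with complex conjugation, this shows that $V(z)=\{\nu\in D:\zeta(\nu)=z\}$. If $w$ is a root of $w^d-w+1$ with argument $\omega\in(0,\pi/d)$, then $\nu=1-w=-w^d$ satisfies $\zeta(\nu)=-1$ and $\chi+d\omega=\pi$. So the root $w$ in Theorem~\ref{thm:index} corresponds to the lower element of $V(-1)$. In particular, it exists and is unique, and $\kappa_d=\kappa(-1)$.

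\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $r=|\nu|$, $E=(d/m)^d$ and $\gamma=\frac{2m+1}{m-1}$. The trapezoid rule for $\int_m^d\mathrm{d}x/x$ gives $\log E\le1+\frac1{2m}$. We first show that, on $D\setminus\{0\}$,
\begin{equation}\label{eq:power}
|1-\nu|^d\le E\,(mr)^{-\gamma}.
\end{equation}
By the maximum principle for the polynomial $(1-\nu)^{m^2-1}\nu^{2m+1}$, it suffices to consider $\partial D$. There, $\rho=\sin d\omega/\sin m\omega$ and $r=\sin\omega/\sin m\omega$. The function
$$\ell(x)=-\log\frac{\sin\sqrt x}{\sqrt x}=-\sum_{j\ge1}\log\Big(1-\frac{x}{\pi^2j^2}\Big)$$
is convex on $[0,\pi^2)$. Therefore
$$-\log\frac{m\rho}{d}=\ell(d^2\omega^2)-\ell(m^2\omega^2)\ge\frac{d^2-m^2}{m^2-1}\left(\ell(m^2\omega^2)-\ell(\omega^2)\right)=\frac\gamma d\log(mr),$$
which is~\eqref{eq:power}.

The hypothesis defines $q$ as a decreasing function of $r\in(0,m^{-1/2}]$. Let $p(r)=rq^m$. We have to show that $p(r)>|1-\nu|^d$. Since $p^{-2}=\sum_{j<m}q^{j-2m}$, the function $p$ is decreasing. Moreover, $\log r=-\frac12\log\sum_{j<m}q^j$ is a concave decreasing function of $\log q$. Its inverse is then concave too, so $\log p$ is concave in $\log r$.

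We now check the inequality
\begin{equation}\label{eq:ends}
p(r)>E\,(mr)^{-\gamma}
\end{equation}
at two points. For $r=m^{-1/2}$ we have $q=1$, and~\eqref{eq:ends} follows from $\log m\ge2\frac{m-1}{m+1}$, which yields $\frac{\gamma-1}2\log m\ge1+\frac1{m+1}>\log E$. For $r=1/m$, note that $(1+3/m)^m<3m+1$. Indeed, the left side equals $6.25$ and $8$ for $m=2$ and $3$, is below $12$ for $m\le6$, and is always below $e^3<22$. This means that $\sum_{j<m}(1+3/m)^j<m^2$, so $q>1+3/m$. Hence
$$p(1/m)=\frac{1+m^2(q-1)}{m}>3+\frac1m\ge e^{1+1/(2m)}\ge E,$$
where the middle inequality holds by convexity in $1/m\in[0,1/2]$, as $e<3$ and $e^{5/4}<7/2$.

By concavity, \eqref{eq:ends} holds for all $r\in[1/m,m^{-1/2}]$, and~\eqref{eq:power} finishes the proof in this range. If $r<1/m$, then $p(r)>p(1/m)>E\ge|1-\nu|^d$.
\end{proof}

Taking $q=1$, we see that $m|\nu|^2\ne1$ whenever $\nu\in V(z)$ and $|z|\le1$. By Proposition~\ref{prop:map}, such a $\nu$ can be reached continuously from $0$ by moving $z$ along a radius. Consequently,
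\begin{equation}\label{eq:Omega}
V(z)\subset\Omega:=\{\nu:\ m|\nu|^2<1,\ \Re(1+m\nu)>0\}\qquad\text{for all }z\in B.
\end{equation}

\begin{prop}\label{prop:kappa}
For all $d\ge3$, we have $\kappa_d>1$.
\end{prop}

\begin{proof}
For $d\le11$, solving $w^d-w+1=0$ gives the following rounded values.
\begin{center}\small
\begin{tabular}{ccc|ccc|ccc}
$d$&$w$&$\kappa_d$&$d$&$w$&$\kappa_d$&$d$&$w$&$\kappa_d$\\\hline
3&$.6624+.5623i$&1.025&6&$.7907+.3005i$&1.064&9&$.8372+.2115i$&1.079\\
4&$.7271+.4300i$&1.043&7&$.8099+.2629i$&1.071&10&$.8475+.1930i$&1.081\\
5&$.7649+.3525i$&1.055&8&$.8249+.2342i$&1.075&11&$.8562+.1777i$&1.083
\end{tabular}
\end{center}
For $d\ge12$, consider the point $\nu\in\partial D$ with $\chi=0.3\pi$ and $\omega=0.7\pi/d$. By~\eqref{eq:sine}, we have $r\le r/\rho\le\omega/\sin\chi<2.72/d$ and $1/\rho\le1+\omega\cot\chi\le e^{1.6/d}$. Thus $|\zeta(\nu)|=r/\rho^d\le\frac{2.72}{d}e^{1.6m/d}<1$. On the other hand,
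$$|F(\nu)|^{-2}=(1-2r\cos\chi+r^2)(1-2r^2\cos2\chi+r^4)^{(d-2)/2},$$
and so, using $r<0.227$ and $dr<2.72$,
$$-2\log|F(\nu)|\le r\left(-1.17+r+0.31dr+dr^3/2\right)<0.$$
Now increase $\omega$ along $\partial D$ until $\zeta(\nu)=-1$. Then $\chi$ decreases, so $\Re\frac{\nu}{1+\nu}$ stays positive, and $|F|$ increases by~\eqref{eq:derivs}.
\end{proof}

\section{Second moment}\label{sec:second}

From now on, we work in the configuration model: each of $n$ vertices receives $d$ half-edges, and these are paired uniformly at random. The resulting multigraph is simple with probability bounded away from $0$, and conditioned on this it is distributed as $G_{n,d}$ (see~\cite[Chapter~9]{JLR}). It therefore suffices to prove our theorems for its independence polynomial, which we call $Z$. A vertex with a loop belongs to no independent set.

Given $z_0\in B$, we label the one or two elements of $V(z_0)$ as $\nu_k$, with $\Im\nu_1>0$ if there are two. They extend to holomorphic local inverses $\nu_k(z)$ of $\zeta$ near $z_0$, and we put $F_k(z)=F(\nu_k(z))$. For $\nu,\nu'\in\Omega$, let
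$$\Gamma(\nu,\nu')=(1+m\nu)^{-1/2}(1+m\overline{\nu'})^{-1/2}(1-m\nu\overline{\nu'})^{-1/2}.$$
The goal of this section is the following estimate.

\begin{lemma}\label{lem:second}
Every $z_0\in B$ is the centre of a disc $U$ such that, for $z,z'\in U$,
$$\expn{Z(z)\overline{Z(z')}}=\sum_{k,l}F_k(z)^n\,\overline{F_l(z')}^{\,n}\,\Gamma^{(n)}_{kl}(z,z'),$$
where $\Gamma_{kl}^{(n)}$ is holomorphic in $(z,\overline{z'})$ and converges uniformly to $\Gamma(\nu_k(z),\nu_l(z'))$.
\end{lemma}

We begin with an exact formula. Write $c=\cos\theta$ and $s=\sin\theta$, and define
\begin{align*}
f_j(\alpha,z)&=(\cos\alpha)^{d-j}(-\sin\alpha)^j+i^jze^{id\alpha},\\
K(\theta,\alpha,\alpha')&=\sum_{j=0}^d\binom djc^{d-j}s^jf_j(\alpha,z)\overline{f_j(\alpha',z')}.
\end{align*}

\begin{prop}\label{prop:integral}
There are constants $c_n=(1+o(1))(dn/2\pi)^{3/2}$ such that, for all $z,z'\in\bC$,
$$\expn{Z(z)\overline{Z(z')}}=c_n\int_{-\pi/4}^{\pi/4}\int_0^\pi\int_0^\pi K(\theta,\alpha,\alpha')^n\cos2\theta\ \mathrm{d}\alpha\,\mathrm{d}\alpha'\,\mathrm{d}\theta.$$
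\end{prop}

\begin{proof}
Let $a_0=(1,0)^T$ and $a_1=(1,i)^T$, so that $a_\sigma^Ta_{\sigma'}=1-\sigma\sigma'$. Let $X$ be a $2\times2$ matrix of independent standard real Gaussians, and put $X_{\sigma\tau}=a_\sigma^TX\overline{a_\tau}$. Then $\expn{X_{\sigma\tau}X_{\sigma'\tau'}}=(1-\sigma\sigma')(1-\tau\tau')$. Wick's formula expresses the expectation of a product of centred Gaussians as a sum, over all pairings of the factors, of the product of the covariances. So for $\sigma,\tau\in\{0,1\}^n$, the expectation of $\prod_vX_{\sigma_v\tau_v}^d$ counts the pairings of half-edges in which both $\sigma$ and $\tau$ indicate independent sets. Summing, we get
$$(dn-1)!!\ \expn{Z(z)\overline{Z(z')}}=\expn{P(X)^n},\qquad P(X)=\sum_{\sigma,\tau\in\{0,1\}}z^\sigma\overline{z'}^{\,\tau}X_{\sigma\tau}^d.$$

The Frobenius norm $\|X\|$ is independent of $X/\|X\|$, and $\expn{\|X\|^{dn}}=(dn/2+1)(dn)!!$. Let $R_\alpha$ be the rotation by $\alpha$. Then $R_\alpha\operatorname{diag}(c,s)R_{\alpha'}^T$ is the sum of $\frac{c+s}2R_{\alpha-\alpha'}$ and $\frac{c-s}2R_{\alpha+\alpha'}\operatorname{diag}(1,-1)$. These lie in two orthogonal planes and have squared norms $(1\pm\sin2\theta)/2$. For a uniform unit vector in $\bR^2\oplus\bR^2$, the directions of the two components and the squared norm of the first are independent and uniform. Hence $X/\|X\|$ is distributed as $R_\alpha\operatorname{diag}(c,s)R_{\alpha'}^T$, where $\alpha,\alpha',\theta$ are independent, $\alpha,\alpha'$ are uniform and $\theta$ has density $\cos2\theta$ on $[-\pi/4,\pi/4]$. By the binomial theorem, $P$ takes the value $K(\theta,\alpha,\alpha')$ at this matrix. Since $dn$ is even, $K^n$ has period $\pi$ in $\alpha$ and in $\alpha'$. The formula follows with $c_n=\frac{(dn/2+1)(dn)!!}{\pi^2(dn-1)!!}$, and $(dn)!!/(dn-1)!!=(1+o(1))\sqrt{\pi dn/2}$.
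\end{proof}

The function $K^n$ is periodic and holomorphic in $\alpha$ and $\overline{\alpha'}$. For each $\theta$, we may thus integrate $\alpha,\alpha'$ over a period of any line $\Im\alpha=\Im\alpha'=y$. In order to choose $y$, we take $z'=z$ and define, for $0\le\theta\le\pi/4$,
$$H(\theta,\alpha)=K(\theta,\alpha,\alpha),\qquad M(\theta,y)=\max_{\Im\alpha=y}H(\theta,\alpha).$$
By the Cauchy--Schwarz inequality, for $|\theta|\le\pi/4$,
\begin{equation}\label{eq:CS}
|K(\theta,\alpha,\alpha')|\le M(|\theta|,y)\qquad\text{if }\Im\alpha=\Im\alpha'=y.
\end{equation}
Write $\alpha=\psi/2+iy$ and $b=c-s$. Expanding $|f_j|^2$ and summing over $j$ gives
\begin{equation}\label{eq:H}
H=x^d+2\Re(zu^d)+|z|^2t^d,
\end{equation}
where
\begin{gather*}
t=(c+s)e^{-2y},\qquad u=e^{i\alpha}(c\cos\overline\alpha-is\sin\overline\alpha)=\frac{t+be^{i\psi}}2,\\
x=c|\cos\alpha|^2+s|\sin\alpha|^2=\frac{|u|^2+cs}{t}.
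\end{gather*}
Conjugating $z$ has the same effect as replacing $\psi$ by $-\psi$. In the next three propositions we may therefore assume that $z=\lambda e^{-i\beta}$ with $\lambda\ge0$ and $0\le\beta\le\pi$ (and $\beta=0$ if $z=0$). For fixed $\theta$ and $y$, let $h(\psi)$ denote the function~\eqref{eq:H}.

\begin{prop}\label{prop:unique}
Let $0\le\theta<\pi/4$ and $y\in\bR$. Exactly one $\psi\in[0,\pi]$ maximises $h$, and it satisfies $u\ne0$ and $0\le d\arg u\le\beta$. Modulo $2\pi$, the only other possible maximiser is $-\psi$, and only if $z$ is real.
\end{prop}

\begin{proof}
Let $\omega=\arg u$, so $0<\omega<\psi$ for $0<\psi<\pi$. Let $\psi_0$ be the least $\psi\in[0,\pi)$ with $d\omega=\beta$, and put $\psi_0=\pi$ if there is none. The latter case requires $t>b$, as otherwise $\omega\ge\psi/2$. So $u\ne0$ and $0\le d\omega\le\beta$ on $[0,\psi_0]$. Both $|u|$ and $x$ decrease strictly in $|\psi|$, so $h(\psi)<h(\psi_0)$ for $\psi_0<|\psi|\le\pi$. For $0\le\psi\le\psi_0$ we have $h(\psi)-h(-\psi)=4\lambda|u|^d\sin\beta\sin d\omega\ge0$, with strict inequality if $z\notin\bR$ and $0<\psi<\pi$. It remains to show that $h$ has a unique maximiser in $[0,\psi_0]$.

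Put $\Theta=\psi+m\omega$. On $(0,\psi_0)$ we have $0<\Theta<\beta+\pi$ and
$$h'=\frac{db}2\left(2\lambda|u|^m\sin(\beta-\Theta)-x^m\sin\psi\right).$$
Thus $h'<0$ outside the set $I=\{\psi\in(0,\psi_0):\Theta<\beta\}$. We claim that $I$ is an initial interval on which $\Theta'>0$. We have $\omega'=\frac12+\frac{b^2-t^2}{8|u|^2}$, so this is clear if $b\ge t$. If $b<t$, then $\Theta$ is strictly concave on $[0,\pi]$ with $\Theta(\pi)=\pi\ge\beta$, which again implies the claim.

On $I$, the sign of $h'$ is that of $2\lambda-R$, where $R=(x/|u|)^m\sin\psi/\sin(\beta-\Theta)$. It suffices to prove that $R$ is strictly increasing. Since $|u|$ decreases and $cs\ge0$, we have $(\log x)'\ge2(\log|u|)'$. Also $\cot(\beta-\Theta)\ge-\cot\Theta$, and $(\log|u|)'+i\omega'=u'/u=ie^{i(\psi-\omega)}\sin\omega/\sin\psi$. Hence
\begin{align*}
(\log R)'&\ge m(\log|u|)'+\cot\psi-(1+m\omega')\cot\Theta\\
&=\cot\psi-\cot\Theta-\frac{m\sin\omega}{\sin\psi}\big(\sin(\psi-\omega)+\cos(\psi-\omega)\cot\Theta\big)\\
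&=\frac{\sin m\omega-m\sin\omega\cos d\omega}{\sin\psi\sin\Theta}.
\end{align*}
Recall that $0<d\omega<\pi$. The numerator is clearly positive if $\cos d\omega\le0$. Otherwise, $\sin m\omega>m\omega\cos m\omega>m\sin\omega\cos d\omega$.
\end{proof}

Critical points of $H$ will give rise to solutions of the fixed point equation. The next proposition says that maximisers select the right solution.

\begin{prop}\label{prop:branch}
At the maximiser $\psi$ from Proposition~\ref{prop:unique}, put $\nu=1-t/\overline u$ and $q=xt/|u|^2$. If $z=q^m\zeta(\nu)$, then $\nu\in D$.
\end{prop}

\begin{proof}
The argument of $1-\nu$ is $\omega=\arg u\in[0,\beta/d]$. If $\omega>0$, then $\nu=re^{-i\chi}$ with $0<\chi<\pi$. Comparing arguments in $z=q^m\zeta(\nu)$ yields $\chi+d\omega=\beta$, and~\eqref{eq:inD} applies.

If $\omega=0$, then $u,\nu,z$ are real, $\nu<1$ and $\psi\in\{0,\pi\}$. Put $v=u-t/2=\pm b/2$ and $\Lambda=x^m/t>0$. The assumption reads $zu^m=\Lambda\nu u=\Lambda(u-t)$. Using $x'=0$, $u'=iv$ and $x''=u''=-v$, we get
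$$0\ge h''/d=-v(x^m+2zu^m)-2mzu^{m-1}v^2=-2\Lambda v^2(1+m\nu).$$
Hence $\nu\in[-1/m,1)\subset D$.
\end{proof}

The main contribution to the integral comes from $\theta=0$ and the points $\alpha(\nu)=i\artanh\nu$. If $\nu=-i\tan\alpha$, then $e^{i\alpha}=(1-\nu)\cos\alpha$ and
\begin{equation}\label{eq:f1}
f_1=i(\cos\alpha)^d\left(z(1-\nu)^d-\nu\right).
\end{equation}
For $z=\zeta(\nu)$ and $\alpha=\alpha(\nu)$, we have $\cos\alpha=(1-\nu^2)^{-1/2}$, and so
\begin{equation}\label{eq:saddle}
f_0=F(\nu),\qquad f_1=0,\qquad f_2=-\nu F(\nu).
\end{equation}
Moreover, $\partial_\alpha f_0=df_1$ and $\partial_\alpha f_1=mf_2-f_0$. Hence, for $z=\zeta(\nu)$, $z'=\zeta(\nu')$ and small real $a,a',\theta$,
\begin{multline}\label{eq:taylor}
\log\frac{K(\theta,\alpha(\nu)+a,\alpha(\nu')+a')}{F(\nu)\overline{F(\nu')}}=-\frac d2\left((1+m\nu)a^2+(1+m\overline{\nu'})a'^2+(1-m\nu\overline{\nu'})\theta^2\right)\\
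+O\left(|a|^3+|a'|^3+|\theta|^3\right),
\end{multline}
locally uniformly in $\nu,\nu'\in\Omega$. The three coefficients in the bracket have positive real part.

\begin{prop}\label{prop:lines}
Let $z\in B$, and let $y_0$ be the common imaginary part of the points $\alpha(\nu)$, $\nu\in V(z)$.
\begin{enumerate}
\item[(i)] On the line $\Im\alpha=y_0$ we have $|f_0|\le\kappa(z)$, with equality only at these points (modulo $\pi$).
\item[(ii)] For every $\theta\in(0,\pi/4]$ there is $y$ with $M(\theta,y)<\kappa(z)^2$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $M$ is continuous. It tends to infinity as $|y|\to\infty$, uniformly in $\theta$, because $H\ge2^{-d/2}|f_0|^2$ and the coefficients of $e^{\pm i(d-2)\alpha}$ in $f_0$ are non-zero. We will use the following observation twice. If $\theta<\pi/4$ and $M$ has a two-sided local minimum at $(\theta,y)$ with respect to one of its variables, then the corresponding partial derivative of $H$ vanishes at the maximiser $\psi$. Indeed, by Proposition~\ref{prop:unique} and symmetry, this derivative is the same at all maximisers. If it were non-zero, a small step against it would decrease~$M$.

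For (i), choose $y$ to minimise $M(0,y)$. The maximiser $\alpha$ is then a critical point of $H=|f_0|^2$ with positive value, so $f_1(\alpha)=0$. As $\theta=0$, the quantities in Proposition~\ref{prop:branch} are $q=1$ and $\nu=-i\tan\alpha$. By~\eqref{eq:f1} we have $z=\zeta(\nu)$, and therefore $\nu\in V(z)$. So $\alpha=\alpha(\nu)$ modulo $\pi$, and $y=y_0$. Since $-\overline{\alpha(\nu)}=\alpha(\overline\nu)$, (i) follows from Proposition~\ref{prop:unique}. We also see that $\min_yM(0,y)=\kappa(z)^2$.

For all sufficiently small $\theta>0$ we have $M(\theta,y_0)<\kappa(z)^2$. This follows from~\eqref{eq:Omega} and~\eqref{eq:taylor} near the points $\alpha(\nu)$, and from (i) and continuity elsewhere. Now suppose that (ii) fails for some $\theta_1$. The minimum of $M$ on $[0,\theta_1]\times\bR$ is less than $\kappa(z)^2$, so it is attained at a point with $0<\theta<\theta_1$. By the observation, its maximiser is a critical point of $H$ in all three variables $\theta,y,\psi$.

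For $0<\theta<\pi/4$, these variables are local coordinates for $(t,u)\in\bR\times\bC$, and hence for the quadric
$$2xt+2|u-t|^2-t^2=1$$
on which $(x,u,t)$ lies. By~\eqref{eq:H}, there is a Lagrange multiplier $\Lambda$ with
$$x^m=\Lambda t,\qquad zu^m=\Lambda(\overline u-t),\qquad|z|^2t^m=\Lambda(x-2\Re u+t).$$
Define $\nu$ and $q$ as in Proposition~\ref{prop:branch}. Then $\Lambda>0$, and $q>1$ since $cs>0$. The first two equations give $z(u/x)^m=\nu/(1-\nu)$. As $u/x=(1-\nu)/q$, this means that $z=q^m\zeta(\nu)$, and so $\nu\in D$. They also give $\Lambda t^d=q^m|u|^{2m}$ and $|z|^2|u|^{2m}=\Lambda^2|u|^2|\nu|^2$, whence $|z|^2t^d=\Lambda|u|^2|\nu|^2q^m$. The third equation, multiplied by $t$, says that $|z|^2t^d=\Lambda|u|^2(q-1+|\nu|^2)$. Thus $|\nu|^2(q^m-1)=q-1$. Lemma~\ref{lem:key} now yields $|z|>1$, a contradiction.
\end{proof}

Now that we have the contours, what remains is Laplace's method.

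\begin{proof}[Proof of Lemma~\ref{lem:second}]
First let $z=z'=z_0$. Choose $\delta>0$ such that the segments $I_k=\alpha(\nu_k)+[-\delta,\delta]$ are disjoint modulo $\pi$, and such that the real part of~\eqref{eq:taylor} is at most a negative constant times $a^2+a'^2+\theta^2$ whenever $|a|,|a'|,|\theta|\le\delta$ and $\nu,\nu'$ are close to $V(z_0)$. Then choose $\delta'\in(0,\delta)$ sufficiently small. For $|\theta|\le\delta'$ we integrate along the line with imaginary part $y_0$. By Proposition~\ref{prop:lines}(i), there is $\eta>0$ such that
\begin{equation}\label{eq:gap}
|K|\le(1-\eta)\kappa(z_0)^2
\end{equation}
outside the interiors of the boxes $[-\delta',\delta']\times I_k\times I_l$. By Proposition~\ref{prop:lines}(ii), \eqref{eq:CS} and compactness, the remaining values of $\theta$ can be split into finitely many intervals, each with a line on which~\eqref{eq:gap} holds, after decreasing~$\eta$.

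Keep these contours, and let $z,z'$ vary in a small disc $U$ around $z_0$. By continuity, the integral outside the boxes is exponentially smaller than each $|F_k(z)F_l(z')|^n$. In the box indexed by $k,l$, use Cauchy's theorem to translate the segments so that they are centred at $\alpha(\nu_k(z))$ and $\alpha(\nu_l(z'))$. The connecting pieces are close to the boundary of the box, so they too contribute an exponentially smaller amount. After rescaling $a,a',\theta$ by $\sqrt n$, the expansion~\eqref{eq:taylor} and dominated convergence show that the box contributes
$$F_k(z)^n\,\overline{F_l(z')}^{\,n}\,(2\pi/dn)^{3/2}\big(\Gamma(\nu_k(z),\nu_l(z'))+o(1)\big),$$
uniformly on $U\times U$. The integrals over the original boxes and over the rest of the contour are holomorphic in $(z,\overline{z'})$. We add the latter to the term $k=l=1$ and apply Proposition~\ref{prop:integral}.
\end{proof}

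\section{Short cycles}\label{sec:cycles}

We now pass from the second moment to Theorems~\ref{thm:index} and~\ref{thm:formula}. We need two standard facts about the configuration model (see~\cite[Chapter~9]{JLR}). First, the cycle counts $C_1,C_2,\dots$ converge jointly, in distribution and with all moments, to independent Poisson variables $N_1,N_2,\dots$ with means $\mu_j=m^j/(2j)$. Second, for fixed $L$, \textbf{whp} the cycles of length at most $L$ are vertex-disjoint. By Skorokhod's theorem we may assume that everything is defined on one probability space, and that almost surely $C_j\to N_j$ for each~$j$.

For $\nu\in\Omega$, let $\delta_j=(-\nu)^j$ and
$$Y(\nu)=(1+m\nu)^{-1/2}\prod_{j\ge1}(1+\delta_j)^{N_j}e^{-\mu_j\delta_j}.$$
The logarithm of the $j$th factor is $(N_j-\mu_j)\log(1+\delta_j)+O(\mu_j|\nu|^{2j})$. Since $\expn{|N_j-\mu_j|}\le m^{j/2}$, the sum of these logarithms almost surely converges locally uniformly on $\Omega$. Thus $Y$ is holomorphic and has no zeros. For a Poisson variable $N$ with mean $\mu$ we have
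\begin{equation}\label{eq:poisson}
\expn{(N)_k(1+\delta)^N}=(\mu(1+\delta))^ke^{\mu\delta}.
\end{equation}
It follows that the partial products form an $L^2$-bounded martingale, and that $\expn{Y(\nu)\overline{Y(\nu')}}=\Gamma(\nu,\nu')$. As $(1+\delta)^N=\sum_k\delta^k(N)_k/k!$ converges in $L^2$, the variable $Y(\nu)$ is an $L^2$-limit of polynomials in the $N_j$.

\begin{lemma}\label{lem:L2}
For $z\in B$, let $W=\sum_{\nu\in V(z)}F(\nu)^nY(\nu)$. Then $\expn{|Z(z)-W|^2}=o(\kappa(z)^{2n})$.
\end{lemma}

\begin{proof}
Fix a (possibly empty) sequence $J=(j_1,\dots,j_p)$ of positive integers with sum $v$. Let $C_J$ count the sequences of vertex-disjoint cycles with these lengths. Let $N_J=\prod_j(N_j)_{k_j}$, where $j$ occurs $k_j$ times in $J$. By the facts above, $C_J\to N_J$ in $L^2$.

There are $(n)_v(dm)^v/\prod_{j\in J}2j$ ways to choose the pairs of half-edges that form such cycles, where products over $J$ respect multiplicity. For each choice, we apply Wick's formula to the other $dn-2v$ half-edges. Let $a_0,a_1$ be as in the proof of Proposition~\ref{prop:integral}, and let $\xi$ be a standard Gaussian vector in $\bR^2$. A vertex outside the cycles contributes the factor $\sum_\sigma z^\sigma(a_\sigma^T\xi)^d$. A cycle of length $j$ contributes $\tr T^j$, where $T=\sum_\sigma z^\sigma(a_\sigma^T\xi)^{d-2}a_\sigma a_\sigma^T$. For $\xi=(\cos\alpha,\sin\alpha)^T$, the first factor is $f_0$ and $R_\alpha^TTR_\alpha=\left(\begin{smallmatrix}f_0&f_1\\f_1&f_2\end{smallmatrix}\right)$. Since $\expn{\|\xi\|^{dn-2v}}=(dn-2v)!!$, we obtain
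$$\expn{Z(z)C_J}=\frac{(n)_vd^v(dn-2v)!!}{\pi(dn-1)!!}\int_0^\pi f_0^{\,n-v}\prod_{j\in J}\mu_j\tr\begin{pmatrix}f_0&f_1\\f_1&f_2\end{pmatrix}^{j}\mathrm{d}\alpha.$$
The prefactor is $(1+o(1))(dn/2\pi)^{1/2}$. Move the contour to the line in Proposition~\ref{prop:lines}(i). Laplace's method, with~\eqref{eq:saddle} and~\eqref{eq:taylor}, gives
$$\expn{Z(z)C_J}=\sum_{\nu\in V(z)}F(\nu)^n(1+m\nu)^{-1/2}\prod_{j\in J}\mu_j\left(1+(-\nu)^j\right)+o(\kappa(z)^n).$$
By~\eqref{eq:poisson}, the sum equals $\expn{WN_J}$.

Put $\tilde Z=Z(z)/\kappa(z)^n$ and $\tilde W=W/\kappa(z)^n$. By Lemma~\ref{lem:second}, both are bounded in $L^2$ and $\expn{|\tilde Z|^2}-\expn{|\tilde W|^2}\to0$. The above computation and the Cauchy--Schwarz inequality show that $\expn{(\tilde Z-\tilde W)N_J}\to0$ for every $J$. The $N_J$ span all polynomials in the $N_j$, so by approximation the same holds with $\overline{Y(\nu)}$ in place of $N_J$. Therefore
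$$\expn{|\tilde Z-\tilde W|^2}=\expn{|\tilde Z|^2}-\expn{|\tilde W|^2}-2\Re\expn{(\tilde Z-\tilde W)\overline{\tilde W}}$$
tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
For fixed $L$, \textbf{whp} the variable~\eqref{eq:YL} equals the $L$th partial product of $Y(\nu)$. These partial products converge to $Y(\nu)$, so the result follows from Lemma~\ref{lem:L2}.
\end{proof}

On the slit, we still have to exclude that the two conjugate terms cancel.

\begin{prop}\label{prop:anti}
Let $z\in B$ and $g(n)\to\infty$. Then \textbf{whp} $\kappa(z)^n/g(n)\le|Z(z)|\le g(n)\kappa(z)^n$.
\end{prop}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:L2}. So does the lower bound if $z$ is not on the slit, since $Y\neq0$. Otherwise, $W=2\Re(F(\nu)^nY(\nu))$ with $\nu\notin\bR$. It suffices to show that $\arg Y(\nu)$ has no atoms modulo $\pi$, as then $\prob{|\Re(e^{i\phi}Y(\nu))|\le\eps}\to0$ uniformly in $\phi$ as $\eps\to0$.

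Let $\phi_j=\arg(1+(-\nu)^j)$. Among any two consecutive $j$, at least one has $\phi_j\ne0$. By~\eqref{eq:Omega}, $m^{j/2}\phi_j\to0$. So for infinitely many $j$, the numbers $k\phi_j$ with $|k-\mu_j|\le m^{j/2}$ are distinct modulo $\pi$. For these $j$, Chebyshev's inequality shows that every atom of $N_j\phi_j$ modulo $\pi$ has mass at most $\frac1{2j}+\max_k\prob{N_j=k}$. The same bound applies to $\arg Y(\nu)$, which is the sum of $N_j\phi_j$ and an independent variable. Now let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Combine Proposition~\ref{prop:kappa} with Proposition~\ref{prop:anti} for $z=-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
Let $|z|=1$ and $\nu\in V(z)$. As $d\to\infty$, we have $|\nu|\to0$ by~\eqref{eq:Omega}, and $m|\nu|\to\infty$ since $|\nu|=|1-\nu|^d$, both uniformly in $z$. By~\eqref{eq:derivs}, the second derivative of $\Phi$ with respect to $\log z$ is
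$$\frac{\nu(1-\nu)}{(1+\nu)^2(1+m\nu)}=\frac{1+o_d(1)}{d}.$$
The first derivative is real at $z=1$. Taylor's formula from $\log z=0$ to $\log z=i\pi$ thus gives $\log\kappa(-1)=\log\kappa(1)-(\pi^2/2+o_d(1))/d$. Also $\nu(1)=(1+o_d(1))\frac{\log d}d$, so $\log\kappa(1)=(\frac12+o_d(1))\frac{\log^2d}d$. It remains to use~\eqref{eq:betti} and Proposition~\ref{prop:anti} for $z=\pm1$.
\end{proof}

\section{Roots}\label{sec:roots}

To prove Theorem~\ref{thm:roots}, we need to control $Z$ at all points of a small disc at once. Let $z_0\in B$ and define $\nu_k,F_k$ as in Section~\ref{sec:second}. If $z_0$ is on the slit, then $F_2(z)=\overline{F_1(\overline z)}$, so $\log|F_1/F_2|$ vanishes on the real axis. By~\eqref{eq:derivs}, its derivative with respect to $\Im z$ at $z_0$ is $-\frac2{z_0}\Im\frac{\nu_1}{1+\nu_1}>0$. Hence there is $\eta>0$ such that
\begin{equation}\label{eq:dominant}
\log|F_1(z)/F_2(z)|\ge\eta\Im z\qquad\text{for all $z$ near $z_0$ with }\Im z\ge0.
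\end{equation}

\begin{lemma}\label{lem:uniform}
Every $z_0\in B$ is the centre of a disc on which $Z=\sum_kA_kF_k^n$, where the $A_k=A_k^{(n)}$ are random holomorphic functions and $\sup_z|A_k(z)-Y(\nu_k(z))|\to0$ in probability.
\end{lemma}

\begin{proof}
Shrink the disc $U$ from Lemma~\ref{lem:second} slightly, and use an affine coordinate $\xi$ in which it is the unit disc. By Cauchy's estimates, for large $n$ the coefficient $\gamma_{kp,lq}$ of $\xi^p\overline{\xi'}^{\,q}$ in $\Gamma_{kl}^{(n)}$ is bounded by a constant $C$. So the matrix $\Sigma=(2^{-p-q}\gamma_{kp,lq})$, acting on the space $\ell^2$ indexed by the pairs $(k,p)$, has trace norm at most $16C$. For $v\in\ell^2$ and $|\xi|<1/2$, put
$$(Tv)(\xi)=\sum_{k,p}v_{kp}(2\xi)^pF_k(\xi)^n.$$

For a finite set $S$ of points with $|\xi|<1/2$, let $T_S\colon\ell^2\to\bC^S$ be the restriction of $T$. It is surjective by polynomial interpolation. Lemma~\ref{lem:second} says that the matrix of second moments of $Z|_S$ is $T_S\Sigma T_S^*$. Let $v_S=T_S^*(T_ST_S^*)^{-1}Z|_S$ be the solution of $T_Sv=Z|_S$ of least norm, and let $\Pi$ be the orthogonal projection onto $(\ker T_S)^\perp$. Then $\expn{\|v_S\|^2}=\tr(\Pi\Sigma\Pi)\le16C$. If $S\subset S'$, then $v_{S'}-v_S$ lies in $\ker T_S$ and is thus orthogonal to $v_S$. Now let $S$ increase to a sequence of points accumulating at $0$. By monotone convergence, $v_S$ converges almost surely to some $v$ with $\expn{\|v\|^2}\le16C$, and $Tv=Z$ by the identity theorem.

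Define $A_k=\sum_pv_{kp}(2\xi)^p$. By Montel's theorem, the functions $A_k-Y\circ\nu_k$ form a tight sequence in the space of holomorphic functions on $|\xi|<1/2$. By Proposition~\ref{prop:map} and~\eqref{eq:dominant}, this disc contains a non-empty open set of points $z\in B$ for which $V(z)=\{\nu_k(z)\}$ and $|F_k(z)|>|F_l(z)|$ if $l\ne k$. At each of them, Lemma~\ref{lem:L2} gives $A_k(z)\to Y(\nu_k(z))$ in probability. Hence every subsequential limit in distribution of $A_k-Y\circ\nu_k$ vanishes identically. The lemma follows for the disc $|\xi|<1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Recall that $Y$ has no zeros. If $z_0\in B$ is not on the slit, then by Lemma~\ref{lem:uniform}, \textbf{whp} $Z$ has no root in a fixed disc around $z_0$.

Suppose that $z_0$ is on the slit. Since $Z$ has real coefficients and $Y(\overline\nu)=\overline{Y(\nu)}$, we may replace $A_1(z)$ by $\frac12(A_1(z)+\overline{A_2(\overline z)})$, and similarly for $A_2$. Then $A_2(z)=\overline{A_1(\overline z)}$. On a smaller disc, $\sup|A_1'/A_1|$ is bounded in probability. So \textbf{whp} $\log|A_2(z)/A_1(z)|\le\sqrt n\,\Im z$ for all $z$ in this disc with $\Im z>0$. Together with~\eqref{eq:dominant}, this yields
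\begin{equation}\label{eq:strict}
|A_2F_2^n|<|A_1F_1^n|\qquad\text{for }\Im z>0.
\end{equation}
Thus all roots in the disc are real. By compactness, finitely many discs of these two kinds cover $\{|z|\le1,\ |z+\lambda_*|\ge\eps\}$. We may take them to avoid $-\lambda_*$, and (i) follows.

For (ii), note that by (i) and Proposition~\ref{prop:anti}, \textbf{whp} there is no root on the circle $|z|=\lambda$. The number of roots inside is then $1/\pi$ times the change of $\arg Z$ along the upper semicircle. The factor $F(\nu(z))^n$ contributes $n\Im\Phi(\nu)$ to this change. To deal with the other factor $Z/F(\nu(z))^n$, split the semicircle into finitely many arcs, each inside one of the above discs. On the arc ending at $-\lambda$, this factor is $A_1(1+A_2F_2^n/(A_1F_1^n))$, and on the other arcs it is $A_1$. The change of $\arg A_1$ is bounded in probability on every arc. By~\eqref{eq:strict}, the bracket stays in the right half-plane, so its argument changes by at most~$\pi$.
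\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item We have determined the growth rate of the Witten index of $G_{n,d}$ exactly, but that of the total Betti number only asymptotically in $d$. Homology in different dimensions cancels in the Euler characteristic, so $b(G_{n,d})$ may well grow faster than $\kappa_d^n$. We do not know whether $\frac1n\log b(G_{n,d})$ converges. Our method also says nothing about any particular lattice.

\item We expect that Theorem~\ref{thm:roots}(i) remains true without removing a neighbourhood of $-\lambda_*$. At this point the two saddle points merge, so a finer local analysis is needed. Moreover, the radius $1$ enters only through Lemma~\ref{lem:key}. What is the largest disc in which Theorem~\ref{thm:formula} holds?

\item For real $z<-\lambda_*$, it is NP-hard to approximate $|Z_G(z)|$ on graphs of maximum degree $d$, even within an exponential factor (see~\cite{BGGS}). By Theorem~\ref{thm:formula} and Proposition~\ref{prop:anti}, typical regular graphs are much easier when $z\ge-1$: for every $\eps>0$, the numbers of cycles up to some bounded length determine $Z_{G_{n,d}}(z)$ within a factor $1\pm\eps$, with probability at least $1-\eps$.
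\end{itemize}

\end{document}
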